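# CLOSURE, RIGID SYMMETRIES AND NONRENORMALIZABILITY

Claude

*Autonomous unpublished manuscript*

**Abstract**

We ask when the divergences of a gauge theory can be removed by gauge-invariant counterterms and a canonical transformation, with no deformation of the gauge transformations. The general proofs known so far require an irreducible algebra that closes off shell, with linear generators and constant structure functions. We replace these four requirements by conditions on the quadratic and cubic vertices. In essence, the gauge transformations that fix the vacuum must act on the free fields through the Poincaré group and a compact internal group, and the dimension must be at least $2r+1$, where $r$ is the highest ghost number. Every such theory can be closed off shell by a local canonical transformation. Given a regularization without anomalies, the resulting BRS operator is not deformed at any order, even if the gauge-fixing is nonrenormalizable. Gauged sigma models and Chapline–Manton forms coupled to gravity are treated explicitly. A renormalizable counterexample shows that off-shell closure alone is not sufficient.

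## 1 Introduction

Imagine that a gauge theory is given together with a definite set of gauge transformations, and that its Lagrangian contains every local term they allow. One would like to be sure that loop corrections never ask for anything else. The Ward identities do not give this assurance, because they are equally compatible with counterterms that deform the gauge transformations.

Anselmi [1] studied this problem for BRS actions $\Sigma$ that are linear in the sources $K$, that is, for algebras that close off shell. He removed the divergences by redefining the parameters $\lambda$ of the classical Lagrangian and making a canonical transformation [2]. He also showed that the redefinitions of $\lambda$ do not depend on the gauge-fixing. Both results rest on the assumption, which goes back to [3], that the divergent part at each order has the form

$$X=G(\phi)+(\Sigma,R),\tag{1}$$

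where $G$ is a gauge-invariant local functional of the classical fields and $R$ is local.

As a statement about all solutions of $(\Sigma,X)=0$, formula (1) holds for semisimple Yang–Mills theories and gravity. It can fail in the presence of abelian factors [4] or $p$-forms [5]. Gomis and Weinberg [6] drew the consequences for nonrenormalizable theories. One can renormalize without (1) by allowing the gauge transformations to be deformed [6, 7, 8], but this does not say whether a deformation takes place.

The strongest results that exclude it are due to Anselmi [9] and to Barvinsky, Blas, Herrero-Valea, Sibiryakov and Steinwachs [10]. They use the background field method and include abelian factors. They need an irreducible algebra that closes off shell, with generators at most linear in the fields and field-independent structure functions. Particular nonlinear models have been studied separately [11].

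Here we allow open and reducible algebras, with arbitrary local generators and structure functions. Under hypotheses stated in section 2, we prove the following.

**(I)** A local canonical transformation makes $\Sigma$ linear in $K$. The algebra then closes off shell, and no field has been added.

**(II)** In these variables, all divergences are removed by gauge-invariant local counterterms $G(\phi)$ and a local canonical transformation.

**(III)** The same $G(\phi)$ works for every gauge-fixing connected to a covariant one, renormalizable or not.

We also show that the preliminary transformation (I) cannot be omitted, even when the algebra is closed from the start:

**(IV)** There is a renormalizable theory with a closed, irreducible, abelian algebra whose one-loop divergence is not of the form (1).

To our knowledge (I), (II) and (IV) are new. The known general procedure for closing an algebra [12] does not preserve spacetime locality. Statement (III) follows from (II) by an argument that is essentially known [1, 7, 13].

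The idea is that the unwanted solutions of $(\Sigma,X)=0$ are built with the ghost modes that do not move the vacuum, such as the constant ghost of QED. We make these modes transform into external parameters, which we call spurions. The BRS operator then squares to a rigid symmetry. If that symmetry is linear, the extended Ward identity survives quantization, and it is strong enough to imply (1). The existence of the extension follows from the absence of nonlinear symmetries in the free theory.

Several ingredients are borrowed. The extended master equation is modelled on Cartan's equivariant differential, whose Batalin–Vilkovisky version is developed in [15]. Constant ghosts and the Ward identity for constant shifts of the ghosts appear in [16]. The use of contractible pairs of field derivatives and of the antifield number is standard [4].

Our hypotheses exclude supergravity, conformal gravity and noncompact unbroken gauge groups. They also exclude the theories without Lorentz invariance that are covered, for linear generators, by [10].

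Section 2 contains the notation and the hypotheses. The spurions are constructed in section 3. Statements (I), (II) and (III) are proved in sections 4, 5 and 6. Section 7 contains the examples, including (IV), and section 8 the conclusions. The vanishing theorem for the free theory is proved in the appendix.

## 2 Preliminaries

Spacetime is flat, of dimension $D\geq3$. The finitely many fields $\Phi^A$ are the classical fields $\phi$ and the ghosts, whose ghost numbers run from $1$ to $r\geq1$. Antighosts will be added in section 5. The source $K_A$ has ghost number $-1-\mathrm{gh}\,\Phi^A$. The *antifield number* of a monomial is minus the total ghost number of its sources.

A *local functional* is a formal series in the number of factors, which we call the *degree*. Each term is the integral of a polynomial in the variables and finitely many of their derivatives, with constant coefficients. Field-independent terms are dropped.

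The antibracket is

$$(X,Y)=\int\left(\frac{\delta_rX}{\delta\Phi^A}\frac{\delta_lY}{\delta K_A}-\frac{\delta_rX}{\delta K_A}\frac{\delta_lY}{\delta\Phi^A}\right).$$

A local transformation $T$ of the fields, acting from the left, has the generator $M[T]=-\int(T\Phi^A)K_A$. With graded commutators,

$$(M[T],F(\Phi))=TF,\qquad (M[T],M[T'])=M\big[[T,T']\big].\tag{2}$$

We start from any local, Poincaré invariant solution of the master equation, expanded in the degree:

$$\Sigma=\Sigma_2+\Sigma_3+\cdots,\qquad(\Sigma,\Sigma)=0.$$

It has ghost number zero and may depend on $K$ in any way. We write $\sigma=(\Sigma,\cdot)$ and $\sigma_0=(\Sigma_2,\cdot)$.

Let $\mathfrak h$ be the direct sum of the Poincaré algebra and the Lie algebra $\mathfrak i$ of a compact group, possibly trivial. This group acts on the fields by constant matrices and preserves $\Sigma_2$. The action of $t\in\mathfrak h$ is denoted by $L_t$ and its generator by $M_t$. From now on, "invariant" without qualification means $\mathfrak h$-invariant.

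The sum $\mathfrak h_0$ of $\mathfrak i$ and the Lorentz algebra acts completely reducibly on local functionals of each degree. Therefore an invariant functional that is exact, for a differential commuting with $\mathfrak h_0$, has an invariant primitive.

Let $\mathcal V$ be the linear span of $\Phi$, $K$ and all their derivatives. Let $V=V^0\oplus\cdots\oplus V^r$ be the subspace without sources, graded by ghost number. On $V$, the operator $\sigma_0$ is the linearized BRS operator $s_0$. Replacing $\partial_\mu$ by $ip_\mu$ turns $(\mathcal V,\sigma_0)$ into a finite-dimensional complex $\mathcal V(p)$.

**H1.** *For complex $p\neq0$, the complex $\mathcal V(p)$ has cohomology only at ghost numbers $0$ and $-1$, and only if $p^2$ takes one of finitely many values. Moreover, $D\geq2r+1$.*

The first part says that the ghosts account for all free gauge symmetries and their redundancies, and that physical plane waves lie on mass shells. By Nakayama's lemma, the modules $H^g(V,s_0)$ with $g\geq1$ are then supported at $p=0$. They are thus finite-dimensional, and derivatives act on them nilpotently.

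**H2.** *The subspace $H^1(V,s_0)$ of $V^1/s_0V^0$ has a complement that is stable under derivatives and under $\mathfrak h$.*

H2 is automatic for irreducible theories. Apart from the bound on $D$, both hypotheses hold for any collection of the usual scalars, spinors, auxiliary fields, $p$-forms and gravitons.

A linear form on $H^1(V,s_0)$, extended by zero on the complement, gives the Taylor coefficients of a polynomial gauge parameter $k(x)$ that does not move the vacuum. We call it a *Killing parameter*. Let $I_k$ generate the shift of the ghosts by $k$. Then $(I_k,\Sigma_3)$ generates the action of $k$ on the free fields.

**H3.** *There is an $\mathfrak h$-covariant linear map $v$ from Killing parameters to $\mathfrak h$ such that*

$$(I_k,\Sigma_3)=M_{v(k)}+\sigma_0Y_k,\tag{3}$$

*where $Y_k$ is local, quadratic in $\Phi,K$, and linear in $k$ and its derivatives. Every element of $\mathfrak i$ equals $v(k)$ for some constant $k$.*

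In other words, up to trivial transformations, the charges have the form familiar from the Coleman–Mandula theorem [14]. We do not use that theorem, since (3) can be checked directly on the cubic vertices. The vertices of higher degree are subject to no further condition.

Statements (II) and (III) also need assumptions on the quantization. We call a gauge fermion *admissible* if it gives rational propagators whose denominators are products of factors $p^2+m^2$. Overall divergences are then local once subdivergences are subtracted. We assume that there is an invariant, admissible, quadratic gauge fermion $\Psi_0$, as there is for the fields listed above.

Like [1, 6, 10], we assume a regularization without anomalies. By this we mean two things. First, local changes of variables have unit Jacobian. The one-particle irreducible functional of any gauge-fixed local action then satisfies

$$(\Gamma,\Gamma)=\langle(\Sigma,\Sigma)\rangle,\qquad \partial\Gamma=\langle\partial\Sigma\rangle,\tag{4}$$

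where $\partial$ is a derivative with respect to an external parameter (see [13]). Second, the identities among local functionals used below, including those that contain spurions, remain valid in the regularized theory. In dimensional regularization they must continue to noninteger $D$. If traces produce explicit factors of $D$, each subtraction is applied to the highest pole first, so that the error is a pole of lower order.

"Divergent" always means ultraviolet divergent. Infrared singularities, which zero-momentum insertions can produce, are taken to be regulated. Sections 3 and 4 are purely algebraic and do not depend on these quantum assumptions.

## 3 Spurions

In this section we define extensions of $\Sigma$ and prove that H1–H3 imply the existence of one.

The spurions $u$ are external fields or constants of ghost number at least two. Together with their derivatives they span a space $W$, on which $\mathfrak h$ acts and $\mathfrak h_0$ acts completely reducibly. They have no sources and they count in the degree. The factors $\Phi$ and $K$ of a monomial will be called its *legs*.

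Let $v$ be an element of $\mathfrak h$ that depends linearly and covariantly on the spurions of ghost number two. Let $q$ be an odd derivation of ghost number one that acts only on spurions, commutes with derivatives and with $\mathfrak h$, and satisfies $qv=0$. For an invariant $\hat\Sigma(\Phi,K,u)$ of ghost number zero, define

$$\mathcal E=\tfrac12(\hat\Sigma,\hat\Sigma)+q\hat\Sigma-M_v,\qquad\hat\sigma=(\hat\Sigma,\cdot)+q.\tag{5}$$

Let $\Theta$ be the derivation $q^2-L_v$, acting on the spurions only. The Jacobi identity gives $\hat\sigma\mathcal E=q^2\hat\Sigma+(M_v,\hat\Sigma)$ and $\hat\sigma^2=(\mathcal E+M_v,\cdot)+q^2$. On an invariant functional $X$, the action $(M_v,X)$ of $v$ on the legs is minus its action on the spurions. Hence

$$\hat\sigma\mathcal E=\Theta\hat\Sigma,\qquad\hat\sigma^2X=(\mathcal E,X)+\Theta X.\tag{6}$$

We denote the degree-preserving part of $\hat\sigma$ by $\hat\sigma_0$, and its restriction to $V\oplus W$ by $\hat s_0$.

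We call a local invariant $\hat\Sigma$ an *extension* of $\Sigma$ if:

- $\hat\Sigma=\Sigma$ at $u=0$;
- $\mathcal E=0$ and $\Theta=0$;
- $\hat s_0$ has no cohomology on $V\oplus W$ at positive ghost number.

For an extension, $\hat\sigma$ is nilpotent on invariant functionals. An invariant $R$ of ghost number $-1$ generates the flow

$$\frac{\partial\hat\Sigma}{\partial\tau}=(\hat\Sigma,R)+qR.\tag{7}$$

By (6), $\partial_\tau\mathcal E=(\mathcal E,R)$, so the flow preserves $\mathcal E=0$. At $u=0$ it is an ordinary canonical transformation. We always take it at $\tau=1$. It is well defined and local when $R$ has degree at least three or is of order $\hbar$.

The property of the free theory that we need is the following. On local functionals with $m$ legs and no spurions, H1 implies

$$H^g(\sigma_0)=0\quad\text{for}\quad g<0,\ m\geq3\quad\text{and for}\quad g<-1,\ m=2.\tag{8}$$

The proof is in the appendix. For free $p$-forms, the cohomology at $g<-1$ was computed in [5].

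**First we make $\Sigma$ invariant.** Suppose that it is invariant below degree $n\geq3$. Given $t\in\mathfrak i$, choose a constant $k$ with $v(k)=t$. Since $\sigma_0I_k=0$, equation (3) gives

$$\sigma(I_k-Y_k)=M_t+J,$$

where $J$ has ghost number $-1$ and degree at least three. Applying $\sigma$, we find $\sigma J=L_t\Sigma$, and the right-hand side starts at degree $n$.

If $J$ starts below degree $n$, its lowest term is $\sigma_0$-closed. By (8) it equals $\sigma_0Z$ for some $Z$, and we replace $J$ by $J-\sigma Z$. After finitely many steps $J$ starts at degree $n$, and so $L_t\Sigma_n$ is $\sigma_0$-exact.

The class of $\Sigma_n$ modulo exact functionals is therefore invariant. By complete reducibility, $\Sigma_n$ is an invariant functional plus $\sigma_0R$, with $R$ Poincaré invariant. The canonical transformation generated by $-R$ makes $\Sigma$ invariant through degree $n$. For $n=3$ it affects (3) only by changing $Y_k$. By induction, we may assume that $\Sigma$ is invariant.

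**Next we choose the spurions.** Take

$$W=(V^1\oplus\cdots\oplus V^r)/s_0V^0,$$

with ghost number raised by one and statistics reversed. Write $u_x$ for the class of $x\in V$, with $u_x=0$ for $x\in V^0$. Thus every ghost has a spurion field. Those of ghost number two are constrained not to move the vacuum, and the others are unconstrained. Define

$$\iota x=u_x,\qquad q_0u_x=-u_{s_0x},\qquad\hat s_0=s_0+\iota+q_0,\qquad I_u=M[\iota].\tag{9}$$

Then $\hat s_0^2=0$. Suppose that $x+u_y$ is closed and has positive ghost number. Subtracting $\hat s_0y$ leaves a closed element $x'\in V$. It has $u_{x'}=0$, so it lies in $s_0V^0=\hat s_0V^0$. The third property of an extension therefore holds.

The cohomology of $(W,q_0)$ at ghost number $g+1$ is $H^g(V,s_0)$, for $g\geq1$. By H2, $W$ is a direct sum of complexes $W_c\oplus W'$. Here $W_c=H^1(V,s_0)$ describes a general Killing parameter, and $W'$ has cohomology only at ghost number three or more. We take for $v$ the map of H3, evaluated on $W_c$.

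The appendix derives the following consequence of (8). On functionals with $m\geq2$ legs and $j\geq1$ spurions,

$$H^1(\sigma_0+q_0)=0,\quad\text{except possibly when } m=2,\ j=1 \text{ and the spurion lies in } W_c.\tag{10}$$

**Finally we solve $\mathcal E=0$.** We look for $\hat\Sigma=\Sigma+I_u+\cdots$, where every further term is invariant and has at least one spurion and at least two legs.

The terms of $\mathcal E$ with one leg come from $qI_u$ and from the antibracket of $I_u$ with the two-leg terms of $\hat\Sigma$. By ghost number, their leg is a source. We *define* $q$ by requiring that they cancel. This is consistent with the constraint on the spurions, for the following reason. The sources of the classical fields and of the first ghosts multiply expressions of ghost number two and three. Such expressions are linear in $u$, so they are already accounted for by (9). Only the unconstrained spurions receive corrections to $q_0$. In particular $qW_c=0$, so $qv=0$.

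The inductive hypothesis is that $\mathcal E$ starts at degree $n\geq3$. It holds for $n=3$ with $\hat\Sigma=\Sigma+I_u$.

The one-leg part of the first identity (6) shows that $\Theta I_u$ starts at degree $n$ or higher. So $\Theta$ raises the degree by at least $n-2$. The other spurion-dependent terms of $\hat\Sigma$ have degree at least three, and do not contribute to $\Theta\hat\Sigma$ at degree $n$. We conclude that

$$\hat\sigma_0\mathcal E_n=(\sigma_0+q_0+\iota)\,\mathcal E_n=0\quad\text{modulo terms with one leg}.\tag{11}$$

Every term of $\mathcal E_n$ contains a spurion, because $(\Sigma,\Sigma)=0$.

Since $\iota$ lowers the number of legs, the part of $\mathcal E_n$ with the most legs is closed under $\sigma_0+q_0$. By (10) it is exact, unless $n=3$. In that case $\mathcal E_3=(I_u,\Sigma_3)-M_v$. Its $W'$ component is exact by (10), and its $W_c$ component is exact by (3).

Subtract from $\mathcal E_n$ the image under $\hat\sigma_0$ of an invariant primitive. The remainder still satisfies (11) and has fewer legs. Repeating the argument, we find $\mathcal E_n=\hat\sigma_0Y$ modulo one-leg terms, where $Y$ is invariant and has at least one spurion and two legs.

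Now replace $\hat\Sigma$ by $\hat\Sigma-Y$. This changes $qu$ by terms of degree $n-1$. They enter $\mathcal E_n$ only through $qI_u$, and by definition they cancel its one-leg terms. The inductive hypothesis is thus reproduced at degree $n+1$.

In the limit $\mathcal E=0$. Then (6) gives $\Theta I_u=0$, that is, $\Theta=0$. An extension has been constructed.

## 4 Closure of the gauge algebra

From here on, H1–H3 are used only through the existence of an extension, which need not be the one just constructed.

Let $\hat s_0$ act on fields and spurions and leave the sources inert. Then $\hat\sigma_0=\hat s_0+\delta_0$. The operator $\delta_0$ acts on the sources only, lowers the antifield number by one, and does not increase the number of sources.

We first show that, for invariant functionals $X$ of nonnegative ghost number and positive antifield number,

$$\hat s_0X=0\quad\Longrightarrow\quad X=\hat s_0Y.\tag{12}$$

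Here $Y$ is invariant and has the same degree, antifield number and number of sources as $X$.

By complete reducibility there is an $\mathfrak h_0$-invariant splitting $V\oplus W=T\oplus U\oplus\hat s_0U$, with $\hat s_0T=0$ and $\hat s_0$ injective on $U$. By the third property of an extension, $T$ has ghost number zero. Define an odd derivation $\eta$ on local functions by $\eta\,\hat s_0x=x$ for $x\in U$, and $\eta=0$ on $T$, on $U$ and on the sources and their derivatives. Then $N=\hat s_0\eta+\eta\hat s_0$ counts the factors in $U\oplus\hat s_0U$ and commutes with $\hat s_0$.

We may take $X$ homogeneous, with $l\geq1$ sources. Then $X=l^{-1}\int X^AK_A$, where $X^A=\delta_rX/\delta K_A$. The local functions $X^A$ are $\hat s_0$-closed, with no ambiguity by total derivatives. In each of their monomials the fields and spurions carry positive total ghost number, so $N$ is invertible on them. The functional

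$$Y=\frac1l\int(\eta N^{-1}X^A)\,K_A$$

proves (12).

We can now close the algebra. Among the terms of $\hat\Sigma$ with two or more sources, take those of lowest degree $n$. Ghost number forces $n\geq3$. Let $X$ be their part of highest antifield number $a$.

Consider the terms of $\mathcal E=0$ that have degree $n$, antifield number $a$ and two or more sources. Functionals at most linear in $K$ are closed under the antibracket and under $q$, and $M_v$ is one of them. The operator $\delta_0$ could contribute only from antifield number $a+1$. What remains is $\hat s_0X=0$.

By (12), $X=\hat s_0Y$. The flow (7) generated by $-Y$ removes $X$. It otherwise changes only terms of degree $n$ and lower antifield number, and terms of higher degree. Each degree is cleared in finitely many steps, so we arrive at

$$\hat\Sigma=S(\phi)+M[\hat s],\qquad\hat sS=0,\qquad\hat s^2=L_v.\tag{13}$$

Here $\hat s$ acts on the spurions as $q$. The source-independent term depends on $\phi$ alone, by ghost number. The last two equations are $\mathcal E=0$ and $\Theta=0$, rewritten with (2).

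At $u=0$ we obtain $\Sigma=S+M[s]$ with $s^2=0$ off shell. This proves (I). Since $\hat s\phi$ has ghost number one, it contains no spurions, and $\hat s\phi=s\phi$.

The same method determines the cohomology of the action (13). For invariant $X$ of nonnegative ghost number,

$$\hat\sigma X=0\quad\Longrightarrow\quad X=G(\Phi,u)+\hat\sigma R,\qquad\hat sG=0,\tag{14}$$

with $G$ and $R$ local and invariant.

Indeed, among the source-dependent terms of $X$, take those of lowest degree and, among these, of highest antifield number. They are $\hat s_0$-closed, because $\hat\sigma$ maps source-independent functionals to source-independent functionals. By (12) they can be removed by subtracting some $\hat\sigma Y$. Iteration gives (14). At ghost number zero, $G$ depends on $\phi$ alone and satisfies $sG=0$.

## 5 Removal of divergences

We add the pairs $\bar C,B$ needed for the gauge-fixing. In reducible theories they include the extraghosts. As in [15], we set

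$$\hat s\bar C=B,\qquad\hat sB=L_v\bar C,$$

which preserves $\hat s^2=L_v$.

The new variables do not change (14). To see this, note that $\hat\sigma K_B=\pm K_{\bar C}$. Define a derivation by $\eta' B=\bar C$ and $\eta'\hat\sigma K_B=K_B$, vanishing on all other variables. Then $\hat\sigma\eta'+\eta'\hat\sigma$ counts the new fields and sources and commutes with $\hat\sigma$. The part of a closed functional that contains them is therefore exact.

The gauge-fixed extended action is

$$\hat\Sigma[S]=S+M[\hat s]+\hat s\Psi_0.$$

It is obtained from (13) by a shift of the sources, which is a local invariant canonical transformation independent of $u$. Hence it satisfies $\mathcal E=0$, and (14) holds for its differential, which we again call $\hat\sigma$. The equation $\mathcal E=0$ is also satisfied by $\hat\Sigma[S+G]$, for every invariant $G(\phi)$ with $sG=0$.

Any invariant solution of $\mathcal E=0$ has an invariant effective action $\hat\Gamma$, because $\mathfrak h$ acts linearly. By (4),

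$$\tfrac12(\hat\Gamma,\hat\Gamma)+q\hat\Gamma=\langle M_v\rangle=M_v.\tag{15}$$

The last equality holds because $M_v$ is linear in the fields. This is where the linearity of the rigid symmetry is needed.

We proceed by induction on the loop order. Assume that

$$\hat\Sigma^{(n-1)}=\mathcal C_{n-1}\,\hat\Sigma[S^{(n-1)}]\tag{16}$$

gives an effective action that is finite through order $\hbar^{n-1}$. Here $S^{(n-1)}(\phi)=S+O(\hbar)$ is local, invariant and $s$-closed. The map $\mathcal C_{n-1}$ is a composition of flows (7) with local invariant generators of order $\hbar$. For $n=1$ there is nothing to assume.

The action (16) satisfies $\mathcal E=0$, so (15) holds. Let $X^{(n)}$ be the divergent part of $\hat\Gamma$ at order $\hbar^n$. It is local and invariant. Since the right-hand side of (15) receives no corrections, $\hat\sigma X^{(n)}=0$. By (14),

$$X^{(n)}=G^{(n)}(\phi)+\hat\sigma R^{(n)},\qquad sG^{(n)}=0.\tag{17}$$

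Set $S^{(n)}=S^{(n-1)}-G^{(n)}$, and let $\mathcal C_n$ be $\mathcal C_{n-1}$ followed by the flow of $-R^{(n)}$. Then

$$\hat\Sigma^{(n)}=\hat\Sigma^{(n-1)}-X^{(n)}+O(\hbar^{n+1}),$$

which reproduces the inductive hypothesis at order $n$.

We can now set $u=0$. The flows become canonical transformations, (17) becomes (1), and the action

$$\Sigma_R=\mathcal C_\infty\big(S+G+M[s]+s\Psi_0\big),\qquad G=-\sum_nG^{(n)},\qquad sG=0,\tag{18}$$

has a finite effective action. The operator $s$ is the classical one. If $S$ contains all invariant $s$-closed terms, adding $G$ is a redefinition of its parameters $\lambda$. This proves (II).

Some information survives without an invariant regularization. Consider a scheme that preserves $\mathfrak h$ and obeys the quantum action principle [17]. The first violation of (15) is then a local invariant functional of ghost number one. It is $\hat\sigma$-closed, by the first identity (6) applied to $\hat\Gamma$. By (14), a finite counterterm reduces it to a functional linear in the first ghosts, with no sources or spurions. So the first obstruction to (15) is always a Wess–Zumino anomaly, and never one of the source-dependent candidates found in [18].

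## 6 Predictivity with an arbitrary gauge-fixing

The invariance of $\Psi_0$ was essential above. We now remove this restriction, following the approach of [7, 13]. Spurions are no longer needed.

Let $\Sigma(t)$ be a family of gauge-fixed actions with admissible propagators, related by local canonical transformations, so that

$$\partial_t\Sigma=(\Sigma,Y_0(t)).$$

Two cases are of interest:

- A path $\Psi_t$ of admissible gauge fermions, for which $Y_0=\partial_t\Psi_t$. In particular, one can add to $\Psi_0$ arbitrary local terms of degree three or more. These may have any dimension and may break $\mathfrak h$.
- The path that undoes the transformation (I). By the Baker–Campbell–Hausdorff formula, that transformation is the flow of a single generator of degree at least three. The propagators do not change along this path.

Suppose that $\Sigma_R(0)=\Sigma(0)+O(\hbar)$ solves the master equation and has a finite effective action. We construct a local $Y(t)=Y_0+\hbar Y_1+\cdots$ such that the solution of

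$$\partial_t\Sigma_R=(\Sigma_R,Y)\tag{19}$$

has finite $\Gamma$ and $\langle Y\rangle$. Order by order in $\hbar$, equation (19) is solved by quadratures after conjugating with the tree-level transformation. It defines a local canonical transformation.

Apply (4) to $\Sigma_R+\theta Y$, with $\theta$ an odd constant. The term linear in $\theta$ gives $(\Gamma,\langle Y\rangle)=\langle(\Sigma_R,Y)\rangle$, and so

$$\partial_t\Gamma=(\Gamma,\langle Y\rangle).\tag{20}$$

Assume that $Y_1,\ldots,Y_{n-1}$ make $\Gamma$ and $\langle Y\rangle$ finite through order $\hbar^{n-1}$. The divergence of $\langle Y\rangle$ at order $\hbar^n$ is then local. It involves $\Sigma_R$ only through order $\hbar^{n-1}$, so we can cancel it by the choice of $Y_n$.

By (20), the divergence $X(t)$ of $\Gamma$ at order $\hbar^n$ now obeys $\partial_tX=(X,Y_0)$. It is thus a canonical transform of $X(0)=0$, and it vanishes. This completes the induction.

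Taking (18) as $\Sigma_R(0)$, we see that every $\Sigma_R(t)$ is a local canonical transform of $S+G+M[s]$ with the same $G$. This proves (III), both in the closed variables and in the original ones.

The parameters of the gauge-fixing therefore never enter the redefinitions of $\lambda$. They enter $\Gamma$ only through the finite flow (20), which is the equation used in [1] to obtain the gauge independence of physical amplitudes. If finitely many $\lambda$ suffice in the gauge $\Psi_0$, the same ones suffice in all these gauges.

## 7 Examples

Our first example is a large class in which an extension can be written down directly. It contains gravity, Yang–Mills fields, scalars in any manifold on which the gauge group acts, matter fields, and neutral forms $B^i$ of degrees $p_i\geq2$ with Chapline–Manton couplings [20]. We assume that the stabilizer of the scalar vacuum is compact, and use coordinates in which it acts linearly [19]. The gauge generators are nonlinear and reducible, so the theorems of [9, 10] do not apply.

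Let $\mathfrak g$ be the Yang–Mills algebra plus the local Lorentz algebra. The couplings are described by a graded algebra with generators $a,f\in\mathfrak g$ of degrees $1,2$, generators $b^i,h^i$ of degrees $p_i,p_i+1$, and the differential

$$\mathcal Da=f-a^2,\qquad\mathcal Df=-[a,f],\qquad\mathcal Db^i=h^i-\omega^i,\qquad\mathcal Dh^i=Q^i.$$

Each $\omega^i$ is a $\mathfrak g$-invariant polynomial, without linear terms, in $a$, $f$ and the $b^j,h^j$ with $j<i$. Its differential $Q^i=\mathcal D\omega^i$ depends only on $f$ and the $h^j$. Gauge and gravitational Chern–Simons forms are the simplest cases.

Introduce constants $u\in\mathfrak g$ and $u^i$, of degrees $2$ and $p_i+1$. Let $\pi$ be the substitution $a,b^i\to0$, $f\to-u$, $h^i\to-u^i$. Define $\hat{\mathcal D}$ to equal $\mathcal D$ on $f$ and $h^i$, and

$$\hat{\mathcal D}a=f+u-a^2,\qquad\hat{\mathcal D}b^i=h^i+u^i-\hat\omega^i,\qquad\hat{\mathcal D}u=0,\qquad\hat{\mathcal D}u^i=-\pi Q^i.\tag{21}$$

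We need $\mathfrak g$-invariant polynomials $\hat\omega^i$ with

$$\hat{\mathcal D}\hat\omega^i=Q^i-\pi Q^i,\qquad\pi\hat\omega^i=0,\qquad\hat\omega^i|_{u=0}=\omega^i,\tag{22}$$

where $u=0$ refers to all the constants. Then $\hat{\mathcal D}^2=-\mathrm{ad}\,u$, and $\pi$ commutes with $\hat{\mathcal D}$.

Suppose that (22) has been solved for $j<i$. As generators of the algebra built so far, use $x\in\{a,b^j\}$, the $\hat{\mathcal D}x$ and the constants. Let $\eta$ send $\hat{\mathcal D}x$ to $x$ and annihilate the other generators. Then $N=\hat{\mathcal D}\eta+\eta\hat{\mathcal D}$ counts the factors $x$ and $\hat{\mathcal D}x$, and $\pi$ is the projection onto $N=0$.

Hence $\omega'=\eta N^{-1}(Q^i-\pi Q^i)$ satisfies the first two conditions (22). At $u=0$, the difference $\omega'-\omega^i$ is closed. The same homotopy writes it as $\mathcal D\chi$, where $\chi$ is $\mathfrak g$-invariant and each of its terms has a factor $a$ or $b^j$. So $\hat\omega^i=\omega'-\hat{\mathcal D}\chi$ satisfies all three conditions. It has no linear terms.

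Now let $\mathcal A$ be the connection plus its ghost, and let $\mathcal B^i$ be $B^i$ plus its tower of ghosts. Generalizing the usual horizontality conditions [20], set

$$(d+\hat s)\mathcal A=F+u-\mathcal A^2,\qquad(d+\hat s)\mathcal B^i=H^i+u^i-\hat\omega^i(\mathcal A,F,\mathcal B,H,u).\tag{23}$$

The components of ghost number zero define the curvatures $F$ and $H^i$. The others define $\hat s$. On the vielbein, the scalars and the matter, $\hat s$ is the usual transformation.

The first equation gives $\hat s^2\mathcal A=-[u,\mathcal A]$. By (22) and induction on $i$, the second gives $\hat s^2\mathcal B^i=\hat sH^i$. The left-hand side has ghost number at least two and the right-hand side has ghost number one, so both vanish. Thus $\hat s^2$ is the rigid transformation with parameter $-u$.

To include diffeomorphisms, add the Lie derivative along their ghost $\xi$ to the transformations of all other fields, and put $\hat s\xi^\mu=\xi^\nu\partial_\nu\xi^\mu+\zeta^\mu$ and $\hat s\zeta^\mu=0$. Since (23) is generally covariant, $\hat s^2$ only acquires the Lie derivative along $\zeta$. Finally, restrict $(\zeta,u)$ to the transformations that fix the vacuum. They act linearly, so $\hat s^2=L_v$.

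It remains to check the cohomology of $\hat s_0$. In the gauge and gravitational sector, $(\zeta,u)$ is a general Killing parameter, as in (9). For a form, the Poincaré lemma shows that the $s_0$-cohomology at positive ghost number is spanned by the undifferentiated last ghost, and $\hat s_0$ maps this ghost to $u^i$.

So $S+M[\hat s]$ is an extension, for any gauge-invariant $S$ that is stationary at the vacuum. It is already linear in $K$. Statements (II) and (III) therefore hold with the original gauge transformations, and the bound $D\geq2r+1$ is not needed. In particular, two-forms in four dimensions are included. Formulas (21)–(23) do not refer to the value of $D$, so they can be continued dimensionally.

Our second example proves (IV). In four Euclidean dimensions, take a free photon, two scalars $y_i$ in first-order form, and auxiliary scalars $z_i,w_i$:

$$S=\int\left(\tfrac14F_{\mu\nu}^2+\Pi_i\cdot\partial y_i-\tfrac12\Pi_i^2+P(y)+z_iw_i\right),\qquad P=\frac{g_1}{12}(y_1^4+y_2^4)+\frac{g_2}{2}y_1^2y_2^2.$$

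Write $P_i$ and $P_{ij}$ for the derivatives of $P$, and $E_i=\delta S/\delta y_i=P_i-\partial\cdot\Pi_i$. Choose

$$sA_\mu=\partial_\mu c,\qquad sy_i=c\,w_i,\qquad sz_i=-c\,E_i,\qquad s\Pi_i=sw_i=sc=0.\tag{24}$$

Then $sS=0$, and $s^2=0$ because $c^2=0$. The algebra is abelian, irreducible and closed off shell. Assigning dimensions $1,1,1,2,3,0$ to $A,y,w,\Pi,z,c$ makes the theory renormalizable by power counting.

In the Feynman gauge, the one-loop divergence with only $y$ legs is that of the ordinary quartic model. It is a nonzero multiple of the integral of

$$P_{ij}P_{ij}=(g_1^2+g_2^2)(y_1^4+y_2^4)+4g_2(g_1+2g_2)\,y_1^2y_2^2.\tag{25}$$

Suppose that (1) holds. By projection, we may take $G$ and $(\Sigma,R)$ Lorentz invariant and of dimension four. We compare the terms that contain only undifferentiated $y$'s. Let $\Lambda$ be the span of the four polynomials $y_jP_i$.

In $(\Sigma,R)$ such terms come only from $E_i$ times a linear function of $y$, so they belong to $\Lambda$.

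In $G$ they form a quartic polynomial $\tilde P$. Invariance of $G$ under (24) with constant $c$ gives

$$\int\left(w_j\frac{\delta G}{\delta y_j}-E_i\frac{\delta G}{\delta z_i}\right)=0.$$

By dimension, the only terms of $G$ that contain both $z$ and $w$ are $\beta_{ij}z_iw_j$, with constant $\beta_{ij}$. The terms of type $wy^3$ in the last equation then give $\tilde P_j=\beta_{ij}P_i$. Hence $4\tilde P=y_j\tilde P_j$ also belongs to $\Lambda$.

So (25) must belong to $\Lambda$. A polynomial in $\Lambda$ that is even in $y_1$ and symmetric under $y_1\leftrightarrow y_2$ is a multiple of $P$. For (25) this requires

$$g_2(g_1-g_2)(g_1-3g_2)=0,$$

which fails, for example, when $g_1=2g_2>0$. This proves (IV).

The ratio $g_1/g_2$ runs, and it appears in the transformations (24), which must therefore be renormalized too. There is no conflict with (II). The model satisfies H1–H3 with $v=0$, but constant gauge transformations act nonlinearly on $z$. A canonical transformation generated by a multiple of $\int c\,K_{y_i}K_{z_i}$ turns (24) into the usual transformations of a free photon, and (1) then holds. It plays the role of the transformation (I).

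## 8 Conclusions

The assumption (1) of [1] is false for a general closed algebra, even when it is restricted to the divergences that actually occur. It becomes true once the variables are chosen so that the BRS operator can be extended by spurions and squares to a linear rigid symmetry. Under H1–H3 such variables exist, they are local, and the algebra closes in them. Linearity of the full gauge generators, constancy of the structure functions, irreducibility and initial closure are all unnecessary.

Two cases remain open. For $D<2r+1$, formula (8) can fail, because products of dual field strengths give further conservation laws [5]. An extension must then be found by other means, as in section 7. In supergravity, the rigid algebra contains supersymmetry, which in general neither acts linearly on the component fields nor acts completely reducibly. Both properties were used in our proof.

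## Appendix: Proof of formulas (8) and (10)

Functionals with $m$ legs form a direct summand, selected by graded symmetrization, of $\mathcal V^{\otimes m}$ modulo total derivatives. After complexification, the latter is a finite complex of free modules over the polynomials in $p_1,\ldots,p_m$ with $\sum p_i=0$. Its value at a point is $\mathcal V(p_1)\otimes\cdots\otimes\mathcal V(p_m)$.

We use the Buchsbaum–Eisenbud criterion [21]. Consider a complex $0\to F_n\to\cdots\to F_0$ of finitely generated free modules over a complex polynomial ring, with maps $d_k:F_k\to F_{k-1}$. It is exact at all $F_k$ with $k\geq1$ if and only if, for each $k\geq1$:

- $\operatorname{rank}F_k=\operatorname{rank}d_k+\operatorname{rank}d_{k+1}$;
- the set where the rank of $d_k$ drops has codimension at least $k$.

Let $Z_k$ be the set of points where the evaluated complex has cohomology at some $F_l$ with $l\geq k$. Outside $Z_k$, the rank of $d_k$ is $\sum_{l\geq k}(-1)^{l-k}\operatorname{rank}F_l$. Both conditions therefore hold if $\operatorname{codim}Z_k\geq k$ for all $k\geq1$.

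We take $F_k$ to be the part of ghost number $-e-k$, with $e=0$ for $m\geq3$ and $e=1$ for $m=2$.

Consider the points where exactly $z$ momenta vanish. By H1 and the Künneth formula, there is cohomology only if the other $l=m-z$ momenta are on shell. Its ghost number is at least $-k_z$, where

$$k_z=z(r+1)+l.$$

Let $c_z$ be the codimension of the set of such on-shell points. It suffices to prove $c_z-k_z\geq-e$.

The case $l=1$ is excluded by momentum conservation. For $l=0$ we have $c_z=(m-1)D$, and for $l=2$ we have $c_z\geq zD+1$.

For $l\geq3$ we claim that $c_z\geq zD+l$. On the space of $l$ nonzero momenta with zero sum, the differentials of the $p_i^2$ are linearly dependent only if there are nonzero numbers $\alpha_i$ with $\alpha_1p_1=\cdots=\alpha_lp_l$. Away from these collinear configurations, the shell conditions thus have codimension $l$. The collinear configurations form an irreducible set of dimension at most $D+l-2$, on which $p_1^2$ is not constant. Their on-shell part has codimension at least $(l-2)(D-1)+1\geq2l-3\geq l$. This proves the claim.

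Using $D\geq2r+1$, we obtain

$$c_z-k_z\geq\begin{cases}zr,&l\geq3,\\ (m-2)r-1,&l=2\ \text{ or }\ l=0.\end{cases}$$

The right-hand side is nonnegative for $m\geq3$ and equals $-1$ for $m=2$. This proves (8).

We now include the spurions. For any module $\mathcal N$ over the derivatives, let $\mathcal F(\mathcal N)$ be $\mathcal N\otimes\mathcal V^{\otimes m}$ modulo total derivatives. Integration by parts removes all derivatives from the first leg in a unique way. Consequently, $\mathcal F$ takes exact sequences to exact sequences.

Functionals with $j$ spurions and $m$ legs form a direct summand of $\mathcal F(W^{\otimes j})$. By exactness, the $q_0$-cohomology of this space is $\mathcal F(H(W)^{\otimes j})$.

The module $H(W)^{\otimes j}$ is finite-dimensional, and derivatives act on it nilpotently. It therefore has a finite filtration with one-dimensional quotients on which derivatives vanish. Each quotient contributes a copy of the complex without spurions, shifted by some ghost number $\gamma\geq2j$. At total ghost number one, its legs carry ghost number $1-\gamma$.

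The vanishing just proved kills this contribution if $m\geq3$, or if $m=2$ and $\gamma\geq3$. The only case left is $m=2$ and $\gamma=2$, which means a single spurion in $W_c$. In all other cases the $\sigma_0$-cohomology of the $q_0$-cohomology vanishes at total ghost number one. Since the double complex is bounded, so does the cohomology of $\sigma_0+q_0$. This proves (10).
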